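# A short proof of conditional stability for unstable viscous shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zumbrun proved that a linearly unstable Lax shock of a hyperbolic–parabolic system has a translation-invariant center-stable manifold, on which it is orbitally stable with heat-kernel rates. We give a simpler proof under the same hypotheses. The manifold is the set of trapped orbits of a weakly damped equation, so its invariance properties hold by definition. Decay is proved modulo the translation mode, from one resolvent formula near the origin and Plancherel's theorem. No estimate from the stability theory of shocks is assumed.

## 1. Introduction

### 1.1 The theorems

Let $\bar U(x)$ be a viscous shock with end states $U_-\ne U_+$ of
$$U_t+F(U)_x=(B(U)U_x)_x,\qquad U\in\mathbb R^{n-r}\times\mathbb R^r,\tag{1}$$
made stationary by a change of frame. Put $A_\pm=dF(U_\pm)$ and $B_\pm=B(U_\pm)$. The linearization at $\bar U$ is
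$$LV=(BV_x-AV)_x,\qquad B=B(\bar U),\quad AV=dF(\bar U)V-(dB(\bar U)V)\bar U'.$$
The hypotheses are those of [Z1].

- **(A1)** $B=\operatorname{diag}(0,b)$ with $b$ invertible, and $F_1=A_{11}U_1+A_{12}U_2$ is linear.
- **(A2)** There is a smooth, symmetric, positive definite, block-diagonal $A^0(U)$ such that $A^0_{11}A_{11}$ and $(A^0A)_\pm$ are symmetric and $A^0_{22}b$ has positive definite symmetric part.
- **(A3)** No eigenvector of $A_\pm$ lies in $\ker B_\pm$.
- **(H0)** $F,B\in C^4$.
- **(H1)** The eigenvalues of $A_{11}$ are all positive or all negative.
- **(H2)** The eigenvalues $a_j^\pm$ of $A_\pm$ are real, simple and nonzero.

Call an eigenvector $r_j^\pm$ of $A_\pm$ *outgoing* if $\pm a_j^\pm>0$. For stability one also assumes:

- **(H3)** There are $n-1$ outgoing eigenvectors (the Lax condition).
- **(D1)** $L$ has no nonzero imaginary eigenvalue.
- **(D2)** $\bar U$ is a transversal connection of the profile ODE.
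- **(D3)** The outgoing eigenvectors and $U_+-U_-$ form a basis.

Write $V=(u,v)$, $H^{j,k}=H^j\times H^k$, $\tau_aU=U(\cdot-a)$ and $\phi=\bar U'$. The $H^1$ norm is $\|\cdot\|$ and the $L^q$ norm is $\|\cdot\|_q$. Let $\Pi_u$ be the spectral projection of $L$ for $\operatorname{Re}\lambda>0$, and $\Pi_{cs}=I-\Pi_u$. Their ranges are $\Sigma_u$ and $\Sigma_{cs}$.

**Theorem 1.** *Assume (A1)–(A3) and (H0)–(H2). Then $p=\dim\Sigma_u$ is finite. There are a translation-invariant open neighborhood $\mathcal T$ of $\bar U$ in $\bar U+H^1$, and a translation-invariant Lipschitz manifold $\mathcal M\subset\mathcal T$ of codimension $p$ through $\bar U$, with the following properties.*

*(a) Near $\bar U$, $\mathcal M$ is a graph over $\Sigma_{cs}$. For $U\in\mathcal M$,*
$$\|\Pi_u(U-\bar U)\|\le C\|\Pi_{cs}(U-\bar U)\|^2.\tag{2}$$

*(b) A solution starting on $\mathcal M$ stays on $\mathcal M$ as long as it stays in $\mathcal T$.*

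*(c) A solution starting in $\mathcal T\setminus\mathcal M$ leaves $\mathcal T$ in finite time. Thus $\mathcal M$ contains every solution that stays close enough to the translates of $\bar U$.*

*The same holds with $H^{1,2}$ in place of $H^1$.*

**Theorem 2.** *Assume also (H3) and (D1)–(D3). If $U_0\in\mathcal M$ and $E_0=\|U_0-\bar U\|_{L^1\cap H^3}$ is small, the solution is global. For some $\alpha(t)$ and all $1\le q\le\infty$,*
$$\begin{aligned}
\|U(t)-\tau_{\alpha(t)}\bar U\|_q&\le CE_0(1+t)^{-\frac12(1-\frac1q)},&\qquad|\dot\alpha(t)|&\le CE_0(1+t)^{-\frac12},\\
\|U(t)-\tau_{\alpha(t)}\bar U\|_{H^3}&\le CE_0(1+t)^{-\frac14},&|\alpha(t)|&\le CE_0.
\end{aligned}\tag{3}$$

These are the two main theorems of [Z1]. The instability off $\mathcal M$ asserted there is Theorem 1(c).

### 1.2 Previous proofs and what is new

To my knowledge, [Z1] contains the only previous proof. It extends the parabolic construction of [Z2]. It imports pointwise Green function bounds from the long analysis of [ZH, MZ1], and a nonlinear damping estimate from [MZ2, Z4].

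The case $p=0$ is due to Mascia and Zumbrun [MZ1, MZ2]. Yang and Zumbrun [YZ] simplified its nonlinear part, for $L^1\cap H^4$ data. The recent quasilinear invariant manifold theorems [SZ, SY] concern other settings and do not give Theorem 2.

The contribution here is the proof.

| Step | In [Z1] | Here |
|---|---|---|
| Manifold | Implicit Lyapunov–Perron scheme, with time-weighted energy estimates | Finite-time estimates, a cone, and Brouwer's theorem |
| Translation invariance | A second construction in a moving frame | Automatic from the definition |
| Linear decay | Pointwise Green function at all frequencies | One formula near $\lambda=0$, a contour shift, and Plancherel |
| Shock location | A second phase, defined by an integral equation | One local phase, removed by a projection |
| $H^3$ damping | A separate nonlinear estimate | The linear estimate applied to $V_{xx}$ |

Sections 4 and 6 replace the main argument of [Z1]. Sections 2, 3 and 5 supply the linear theory, most of which [Z1] quotes. We also obtain the manifold in the larger space $H^1$. The range $1\le q<2$ is proved in full; the source estimates displayed in [Z1] are for $q\ge2$.

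Several ideas are borrowed:

- The energy combines the compensator of [SK] with the weight of [G], as in [MZ2, Z1]. That (A1) prevents loss of derivatives was observed in [TZ].
- Cone and topological arguments for invariant manifolds are classical [BJ]. Translating the profile rather than the solution is used in [JLZ].
- The flux variables come from [PZ], the scattering form of the resolvent from [ZH, MZ1], and the frequency splitting from [Z4].
- Local phase conditions are discussed in [Z3]. The bootstrap norm is that of [MZ2].

### 1.3 Tools

Besides textbook analysis, we use three general facts.

**(T1)** [Pr] If the generator of a $C_0$ semigroup on a Hilbert space has bounded resolvent on $\operatorname{Re}\lambda\ge\omega$, the semigroup is $O(e^{\omega t})$.

**(T2)** (Palmer; see [S].) If a continuous matrix $\mathbb A(x)$ has limits at $\pm\infty$ with no imaginary eigenvalues, then $\partial_x-\mathbb A:H^1\to L^2$ is Fredholm.

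**(T3)** (Conjugation lemma [MeZ].) Let $\mathbb A(x,\lambda)=\mathbb A_\pm(\lambda)+O(e^{-\eta|x|})$ on $\pm x\ge0$, analytically in $\lambda$. For $\lambda$ near $0$, the system $Y'=\mathbb AY$ has fundamental matrices $\Theta_\pm(x,\lambda)e^{x\mathbb A_\pm(\lambda)}$ on $\pm x\ge0$. Here $\Theta_\pm$ and $\Theta_\pm^{-1}$ are bounded and analytic in $\lambda$, and $\Theta_\pm\to I$ as $x\to\pm\infty$.

The positive constants $c,C,\eta$ may change from line to line.

## 2. Basic estimates

### 2.1 End states and profile

Fix an end state, and take the $r_j$ orthonormal for $A^0$. Let $\beta_{jk}$ be the entries in this basis of the symmetric part of $A^0B$. By (A2) and (A3), $\beta_j:=\beta_{jj}>0$. Define a skew matrix $K=K_\pm$ by $r_j\cdot Kr_k=2\beta_{jk}/(a_j-a_k)$ for $j\ne k$. The symmetric part of $KA+A^0B$ is then $\operatorname{diag}(\beta_j)$, so
$$Y\cdot K_\pm A_\pm Y\ge c|Y|^2-C|Y_2|^2.\tag{4}$$

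Let $\Omega(\xi)=-i\xi A_\pm-\xi^2B_\pm$. For small $\varepsilon$, along $\dot Y=\Omega Y$ the form $Y^*(A^0-\frac{i\varepsilon\xi}{1+\xi^2}K)Y$ has derivative at most $-c\xi^2|Y_2|^2-\frac{c\varepsilon\xi^2}{1+\xi^2}|Y|^2$. Hence
$$|e^{t\Omega(\xi)}|\le Ce^{-ct\xi^2/(1+\xi^2)}.\tag{5}$$

The profile equation $B(\bar U)\bar U'=F(\bar U)-F(U_-)$ reduces to an ODE for $\bar U_2$. Its linearization $BV'=AV$ has the form
$$v'=N(x)v,\qquad V=Jv:=(-A_{11}^{-1}A_{12}v,\ v).$$
An imaginary eigenvalue $i\xi$ of $N(\pm\infty)$ would make $A_\pm-i\xi B_\pm$ singular, contradicting (H2) or (5). So $\bar U-U_\pm$ and its first five derivatives decay exponentially. Also $L\phi=0$.

### 2.2 The linear equation

Let $\mathcal Z^k_T=C([0,T];H^k)\cap L^2(0,T;H^{k,k+1})$.

**Lemma 3.** *For $k=1,3$, the equation $V_t=LV+f$ has a unique solution with*
$$\|V\|_{\mathcal Z^k_T}\le C_T\big(\|V(0)\|_{H^k}+\|f\|_{L^2(0,T;H^{k,k-1})}\big).$$

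*Proof.* This is standard for the decoupled equations $u_t+A_{11}u_x=f_1$ and $v_t-(bv_x)_x=f_2$. Given $\tilde V\in C([0,T];H^k)$, solve the second with the extra source $-(A\tilde V)_{2,x}$, and then the first with the extra source $-A_{12}v_x$. The map $\tilde V\mapsto(u,v)\in\mathcal Z^k_T$ has Lipschitz constant $O(\sqrt T)$. Take its fixed point for small $T$, and repeat. ∎

Thus $L$ generates a $C_0$ semigroup on $H^1$, with domain $\{V\in H^1:LV\in H^1\}=H^{2,3}$.

**Lemma 4.** *There is a quadratic form $\mathcal E(V)\simeq\|V\|^2$ such that, if $V\in\mathcal Z_T^1$ solves $V_t=LV+\gamma(t)V_x+f$ with $\gamma$ a small scalar, then*
$$\tfrac d{dt}\mathcal E(V)+c\|V\|_{H^{1,2}}^2\le C\|V\|_2^2+C\|f\|_{H^{1,0}}^2.\tag{6}$$

*Proof.* We may mollify in $x$: the commutator with $L$ has zero first block and tends to zero in $L^2_tH^{1,0}$.

Let $A^0=A^0(\bar U)$ and $\Xi=A^0A$. Then $\Xi_{11}$ is symmetric and definite, say of sign $\varsigma$, and $|\Xi_{11}'|+|\Xi_{12}-\Xi_{21}^T|\le Ce^{-\eta|x|}$. Let $\varrho'=-\varsigma Me^{-\eta|x|}\varrho$ with $\varrho(0)=1$. Let $K(x)$ be smooth, skew, and equal to $K_\pm$ for $\pm x\ge1$. Set
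$$\mathcal E(V)=\int\varrho\,V_x\cdot A^0V_x-\varepsilon V\cdot KV_x+|V|^2.$$

Write $\mathrm{err}$ for any term that is $O(\|V\|_{H^{0,1}}\|V\|_{H^{1,2}})$. By interpolation, such a term is at most an arbitrarily small multiple of $\|V\|^2_{H^{1,2}}$ plus $C\|V\|_2^2$.

First let $V_t=LV$. Then $\frac d{dt}\|V\|_2^2=\mathrm{err}$. The first block row of $A$ is constant, so integration by parts gives
$$\begin{aligned}\tfrac12\tfrac d{dt}\!\int\!\varrho V_x\cdot A^0V_x&=\int\!-\varrho\, v_{xx}\cdot A^0_{22}bv_{xx}+\tfrac12u_x\cdot(\varrho\,\Xi_{11})'u_x-\varrho\, u_x\cdot(\Xi_{12}-\Xi_{21}^T)v_{xx}+\mathrm{err}\\&\le-c\int\big(|v_{xx}|^2+e^{-\eta|x|}|u_x|^2\big)+\mathrm{err}\end{aligned}$$
for $M$ large. By (4),
$$\begin{aligned}\tfrac12\tfrac d{dt}\!\int\! V\cdot KV_x&=\int V_x\cdot K(AV_x-BV_{xx})+\mathrm{err}\\&\ge c\|u_x\|_2^2-C\int\big(|v_{xx}|^2+e^{-\eta|x|}|u_x|^2\big)+\mathrm{err}.\end{aligned}$$
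Taking $\varepsilon$ small gives (6) in this case. After one integration by parts, $f$ and $\gamma V_x$ contribute $O(\|f\|_{H^{1,0}}\|V\|_{H^{1,2}}+|\gamma|\|V\|^2)$, which is absorbed. ∎

### 2.3 The nonlinearity

For $U=\bar U+V$, equation (1) reads $V_t=LV+\mathcal N(V)_x$. Solutions are understood in $\mathcal Z^1_T$. By (A1), the first block of $\mathcal N$ vanishes, and
$$\mathcal N(V)=g_1(x,V)(V,V)+g_2(x,V)(V,v_x),\qquad g_1\in C_b^2,\quad g_2\in C_b^3 .$$
The first summand is itself $C^3_b$ in $(x,V)$, and its third partial derivative in $x$ is $O(|V|)$. Since $H^1$ is an algebra, functions small in $\mathcal Z_T^1$ satisfy
$$\|\mathcal N(V)_x-\mathcal N(\tilde V)_x\|_{L^2(0,T;H^{1,0})}\le C_T\big(\|V\|_{\mathcal Z^1_T}+\|\tilde V\|_{\mathcal Z^1_T}\big)\|V-\tilde V\|_{\mathcal Z^1_T}.\tag{7}$$
For $V$ small in $H^3$, the chain rule and Moser's inequalities give
$$\|\mathcal N(V)\|_{H^2}\le C\|V\|_\infty\|V\|_{H^3},\qquad\|\mathcal N(V)\|_{W^{1,1}}\le C\|V\|_{H^2}^2,\tag{8}$$
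$$\|\mathcal N(V)\|_{H^3}\le C\|V\|_{H^3}\|V\|_{H^{3,4}}+C\|V\|_{H^2}.\tag{9}$$

## 3. The spectrum

For $\lambda\ne0$, consider $(\lambda-L)V=f+g_x$, and put $\lambda W=BV_x-AV+g$. The equation is equivalent to
$$W_x=V-\lambda^{-1}f,\quad u=-A_{11}^{-1}(\lambda W_1+A_{12}v-g_1),\quad bv_x=\lambda W_2+A_{21}u+A_{22}v-g_2.$$
In terms of $Y=(W,v)\in\mathbb C^{n+r}$, this is
$$Y_x=\mathbb A(x,\lambda)Y-\lambda^{-1}(f,0)+\mathbb B(x)g,\qquad V=\mathbb J(\lambda)Y+(A_{11}^{-1}g_1,0).\tag{10}$$
Here $\mathbb B$ is bounded, and $\mathbb A,\mathbb J$ are affine in $\lambda$, with $\mathbb A(x,0)Y=(Jv,Nv)$ and $\mathbb J(0)Y=Jv$.

**Modes for small $\lambda$.** The limit $\mathbb A_\pm(\lambda)$ has $r$ *fast* eigenvalues, near those of $N(\pm\infty)$, and $n$ *slow* ones. To find the latter, note that $A_\pm-\mu B_\pm$ has analytic eigenvalues $a_j(\mu)=a_j-\beta_j\mu+O(\mu^2)$, with eigenvectors $r_j(\mu)$. The function $W=e^{\mu x}r_j(\mu)$, with $V=W_x$, solves the limiting system when $\lambda=-\mu a_j(\mu)$. So the slow eigenvalues are
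$$\mu_j(\lambda)=-\lambda/a_j+\beta_j\lambda^2/a_j^3+O(\lambda^3),$$
with analytic eigenvectors equal to $(r_j,0)$ at $\lambda=0$. In particular, for fixed $c_1,C_1>0$,
$$|e^{\mu_jx}|\le e^{-\psi(\lambda)x/a_j}\ \text{ if }x/a_j\ge0,\qquad\psi(\sigma+i\xi):=\sigma+c_1\xi^2-C_1\sigma^2.\tag{11}$$

By (T3) and a change of basis, there are fundamental matrices $\Theta_\pm(x,\lambda)e^{xD_\pm(\lambda)}$ on $\pm x\ge0$, with $\Theta_\pm,\Theta_\pm^{-1}$ bounded and analytic. The matrix $D_\pm$ is block diagonal. Its blocks are the $\mu_j$, a fast stable block, and a fast unstable block. We may arrange that
$$\text{the slow columns of }\Theta_\pm(x,0)\text{ are the constants }(r_j^\pm,0).\tag{12}$$
Indeed, these constants are solutions at $\lambda=0$. Each slow column tends to one of them, so differs from it by a combination of decaying fast solutions. Subtracting that same combination for every $\lambda$ preserves the form of the fundamental matrix.

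Let $\pi_\pm$ be the coordinate projection onto the outgoing slow blocks and the fast block that decays at $\pm\infty$. When $\psi(\lambda)>0$, these give exactly the solutions decaying at $\pm\infty$. Define
$$\Delta(\lambda)(\zeta_+,\zeta_-)=\Theta_+(0,\lambda)\zeta_+-\Theta_-(0,\lambda)\zeta_-,\qquad\zeta_\pm\in\operatorname{ran}\pi_\pm .$$

**Lemma 5.** *The resolvent $\mathcal R_\lambda=(\lambda-L)^{-1}$ is uniformly bounded on $H^1$ for $\operatorname{Re}\lambda\ge-c$ and $|\lambda|$ large. The nonzero spectrum in $\operatorname{Re}\lambda\ge0$ consists of isolated eigenvalues. The map $\Delta(\lambda)$ is injective for some $\lambda$, and $p<\infty$. For some $\omega_u>0$ and all $\omega>0$,*
$$\|e^{tL}\Pi_{cs}\|\le C_\omega e^{\omega t},\qquad\|e^{-tL}\Pi_u\|\le Ce^{-\omega_ut}\qquad(t\ge0).\tag{13}$$

*Proof.* Let $(\lambda-L)V=f$. Applying (6) to $e^{\lambda t}V$ gives $\|V\|_{H^{1,2}}\le C(\|V\|_2+\|f\|)$ for $\operatorname{Re}\lambda\ge-c$. The equation gives $|\lambda|\|V\|_2\le C\|V\|_{H^{1,2}}+\|f\|$. So $\|V\|\le C\|f\|$ for large $|\lambda|$. This region is connected and meets the resolvent set, which proves the first claim.

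If $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$, then $\mathbb A_\pm(\lambda)$ has no imaginary eigenvalue, by (5). By (T2) and (10), $\lambda-L$ is Fredholm. The analytic Fredholm theorem shows that the spectrum there consists of isolated eigenvalues of finite multiplicity.

A small $\lambda$ with $\operatorname{Re}\lambda>0$ is an eigenvalue exactly when $\Delta(\lambda)$ is not injective. So $\Delta$ is injective somewhere, and one of its maximal minors is a nonzero analytic function. Hence unstable eigenvalues do not accumulate at $0$, and $p<\infty$. Finally, apply (T1) on $\Sigma_{cs}$. ∎

## 4. Proof of Theorem 1

### 4.1 The phase

Since $\phi\notin\Sigma_u$, there is a functional $\ell(V)=\int\varphi\cdot V$, with $\varphi\in C_c^\infty$, such that $\ell(\phi)=1$ and $\ell=0$ on $\Sigma_u$. Put $PV=V-\ell(V)\phi$. Then $P\phi=0$ and $P\Pi_u=\Pi_uP=\Pi_u$, and $P$ is bounded on every $L^q$.

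The equation $\ell(\tau_{-a}U-\bar U)=0$ is smooth in $(a,U)$, because the translation can be moved onto $\varphi$. The implicit function theorem solves it near $\bar U$ as $a=\alpha(U)$. Since $\|\tau_a\bar U-\bar U\|\ge c\min(1,|a|)$, the rule $\alpha(\tau_aU)=\alpha(U)+a$ extends $\alpha$ consistently to a neighborhood of all translates.

Let $R(U)=U-\tau_{\alpha(U)}\bar U$. This map is $C^2$, commutes with translations, and satisfies
$$\alpha(\bar U+V)=O(\|V\|),\qquad R(\bar U+V)=PV+O(\|V\|^2).\tag{14}$$
Let $\mathcal T_\varepsilon=\{U:\|R(U)\|<\varepsilon\}$.

Translations form a strongly continuous unitary group, and $\Pi_u$ has finite rank. So, in operator norm as $a\to0$,
$$\Pi_u\tau_a=\Pi_u+o(1),\qquad\Pi_{cs}\tau_a=\tau_a\Pi_{cs}+o(1).\tag{15}$$

### 4.2 The damped equation

For $0\le\kappa\le1$ and $0<\delta\le1$, consider
$$U_t+F(U)_x=(B(U)U_x)_x-\kappa G(U),\qquad G(U)=\Big(1-\frac\delta{\|R(U)\|}\Big)_+R(U).\tag{16}$$
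This equation is translation invariant and agrees with (1) on $\mathcal T_\delta$. The vector $R-G$ is the projection of $R$ onto the ball of radius $\delta$. Hence $G$ is Lipschitz uniformly in $\delta$, with $\|G-R\|\le\delta$ and $\|G\|\le\|R\|^2/\delta$.

**Lemma 6.** *Fix $T$. For $V$ small in $H^1$, (16) has a unique solution $\bar U+\Psi_t(V)$ on $[0,T]$ with data $\bar U+V$, and*
$$\|\Psi_t(V)-\Psi_t(\tilde V)-e^{tL}(V-\tilde V)\|\le C_T(\kappa+\|V\|+\|\tilde V\|)\|V-\tilde V\|,\tag{17}$$
$$\|\Psi_t(V)-e^{tL}V\|\le C_T\delta^{-1}\|V\|^2,\tag{18}$$
$$\|P\Psi_t(V)-e^{-\kappa t}Pe^{tL}V\|\le C_T(\delta+\|V\|^2).\tag{19}$$
*The smallness threshold and $C_T$ do not depend on $\kappa,\delta$. For (1), small $H^3$ data give a solution in $\mathcal Z^3_{t_0}$, for a fixed $t_0>0$.*

*Proof.* By Lemma 3 and (7), Picard iteration contracts on a small ball of $\mathcal Z^1_{t_0}$ for small $t_0$. Repeating this, the solution is a Lipschitz map from small data to $\mathcal Z^1_T$, and it vanishes at $0$. Lemma 3, (7) and the bounds on $G$ now give (17) and (18).

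By (14), the equation can also be written as
$$V_t=(L-\kappa)V+\kappa\ell(V)\phi+\mathcal N(V)_x+O(\delta+\|V\|^2).$$
This gives (19), since $Pe^{tL}\phi=0$.

For $\kappa=0$ and small $H^3$ data, (9) keeps the iterates bounded in $\mathcal Z^3_{t_0}$ if $t_0$ is small. Their limit has $\mathcal N(V)\in L^2_tH^3$, so it lies in $\mathcal Z^3_{t_0}$ by Lemma 3. ∎

For constants $\delta<\varepsilon$ and $\kappa>0$ chosen below, define
$$\mathcal W=\{U_0:\text{the solution of (16) stays in }\mathcal T_\varepsilon\text{ for all }t\ge0\},\qquad\mathcal T=\mathcal T_\delta,\qquad\mathcal M=\mathcal W\cap\mathcal T.$$
Solutions continue as long as they stay in $\mathcal T_\varepsilon$, by Lemma 6 and translation. So translation invariance, (b) and (c) follow at once from the definition. It remains to show that $\mathcal W$ is a graph near $\bar U$ and satisfies (2).

### 4.3 The graph

**Step 1: the Lipschitz bound.** By (13) with $\omega=\omega_u/4$, we can fix $T_1$ and $\nu\ge1$ such that $S=e^{T_1L}$ satisfies
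$$\|Sw\|\le\nu\|w\|\ \text{ on }\Sigma_{cs},\qquad\|Sz\|\ge8\nu^2\|z\|\ \text{ on }\Sigma_u .$$
Call a pair $U,\,U+D\in\mathcal W$ *bad* if
$$\|U-\bar U\|<\varepsilon,\qquad0<\|D\|\le\sqrt\varepsilon,\qquad\|\Pi_{cs}D\|\le\|\Pi_uD\|.$$

For a bad pair, $U+D$ is within $\varepsilon$ of $\tau_{a'}\bar U$ for some $a'=O(\sqrt\varepsilon)$. Thus $D=-a'\phi+O(\varepsilon)$. Since $\Pi_u\phi=0$, we get the better bound $\|D\|\le2\|\Pi_uD\|=O(\varepsilon)$.

Evolve both points for time $T_1$. Then apply $\tau_{-a}$, where $a=O(\varepsilon)$ is the new phase of the first point. The new pair lies in $\mathcal W$, and its first point is within $\varepsilon$ of $\bar U$. By (17), its difference is
$$D_1=\tau_{-a}\big(SD+O(\kappa+\varepsilon)\|D\|\big)=O(\varepsilon).$$
Fix $\varepsilon$ and $\kappa\in(0,\omega_u)$ small, independently of $\delta$. Then (15) gives
$$\|\Pi_uD_1\|\ge7\nu^2\|\Pi_uD\|,\qquad\|\Pi_{cs}D_1\|\le2\nu\|\Pi_uD\|.$$
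So the new pair is bad, and its unstable part is at least seven times larger. Iteration contradicts $\|D\|\le\sqrt\varepsilon$.

There are therefore no bad pairs. Any two points of $\mathcal W$ within $\varepsilon$ of $\bar U$ have a difference satisfying $\|\Pi_uD\|\le\|\Pi_{cs}D\|$.

**Step 2: existence.** Since $0<\kappa<\omega_u$, we can fix $T_2$ with
$$\|e^{-\kappa T_2}Pe^{T_2L}\Pi_{cs}\|\le\tfrac12,\qquad\|E^{-1}\|\le\tfrac12,\quad\text{where }E=e^{T_2(L-\kappa)}|_{\Sigma_u}.$$
Let $\delta=\rho^2$ and
$$\mathcal B=\{w+z:\ w\in\Sigma_{cs},\ z\in\Sigma_u,\ \|w\|,\|z\|\le\rho\}.$$
For $V=w+z\in\mathcal B$, evolve and recenter: put $U=\bar U+\Psi_{T_2}(V)$, $a=\alpha(U)$ and $h(V)=\tau_{-a}U-\bar U$. The map $h$ is continuous. By (14), (17) and (19), $a=O(\rho)$ and
$$h(V)=\tau_{-a}\big(Ez+e^{-\kappa T_2}Pe^{T_2L}w+O(\rho^2)\big).$$
By (15), we can fix $\rho\ll\varepsilon$ so that on $\mathcal B$
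$$\|\Pi_{cs}h(V)\|\le\rho,\qquad\|\Pi_uh(V)-Ez\|\le\rho .$$

Fix $w_0\in\Sigma_{cs}$ with $\|w_0\|\le\rho$, and an integer $m\ge1$. Given $z_0,\dots,z_{m-1}$ in the closed $\rho$-ball of $\Sigma_u$, set $z_m=0$ and define
$$w_{k+1}=\Pi_{cs}h(w_k+z_k),\qquad\hat z_k=E^{-1}\big(z_{k+1}+Ez_k-\Pi_uh(w_k+z_k)\big).$$
Then $\|w_k\|,\|\hat z_k\|\le\rho$. By Brouwer's theorem, $(z_k)\mapsto(\hat z_k)$ has a fixed point. At that point $h(w_k+z_k)=w_{k+1}+z_{k+1}$.

So the set of $z_0$ for which $w_0+z_0$ and its first $m$ iterates lie in $\mathcal B$ is nonempty. These sets are compact and decrease with $m$, so they have a common point. The corresponding solution stays in $\mathcal T_{C\rho}\subset\mathcal T_\varepsilon$ for all time. Together with Step 1, this shows
$$\mathcal W\cap(\bar U+\mathcal B)=\{\bar U+w+\Phi(w):w\in\Sigma_{cs},\ \|w\|\le\rho\},$$
where $\Phi$ takes values in $\Sigma_u$, is $1$-Lipschitz, and has $\Phi(0)=0$.

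Every point of $\mathcal M$ has a translate within $\rho^2$ of $\bar U$, hence in the interior of $\bar U+\mathcal B$. So $\mathcal M$ is a Lipschitz manifold of codimension $p$.

**Step 3: tangency.** By invariance and (18), there is $\rho'>0$ such that, for $\|w\|\le\rho'$, we have $\Psi_{T_1}(w+\Phi(w))=w_1+\Phi(w_1)$ with
$$\|w_1\|\le2\nu\|w\|,\qquad8\nu^2\|\Phi(w)\|\le\|\Phi(w_1)\|+C\|w\|^2.$$
For $\iota>0$, the finite number $k_\iota=\sup_w\|\Phi(w)\|/(\|w\|^2+\iota)$ therefore satisfies $k_\iota\le\max(1/\rho',\ \frac12k_\iota+C)$. Letting $\iota\to0$ gives $\|\Phi(w)\|\le C\|w\|^2$. This is (2) in $\bar U+\mathcal B$.

Away from $\bar U$, (2) needs only a lower bound on its right side. For $a\ne0$, the function $D_a=\tau_a\bar U-\bar U$ has nonzero integral. It is thus not in $\Sigma_u=L\Sigma_u$, whose elements are derivatives of $H^1$ functions. Also, $D_a/\|D_a\|$ tends to $\mp\phi/\|\phi\|$ as $a\to0^\pm$, and weakly to $0$ as $|a|\to\infty$. Hence $\|\Pi_{cs}D_a\|\ge c\|D_a\|$ for all $a$. On $\mathcal T\setminus(\bar U+\mathcal B)$ we have $U-\bar U=D_a+O(\rho^2)$, so $\|\Pi_{cs}(U-\bar U)\|\ge c\|U-\bar U\|\ge c'\rho$. This gives (2) there.

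Finally, $\Sigma_u\subset H^{1,2}$ is finite-dimensional, and $\|\cdot\|\le\|\cdot\|_{H^{1,2}}$. Intersecting $\mathcal T$ and $\mathcal M$ with $\bar U+H^{1,2}$ therefore gives the $H^{1,2}$ statement. ∎

## 5. Linear decay modulo translation

From now on, assume also (H3) and (D1)–(D3).

**Proposition 7.** *For $j=0,1$, we have $Pe^{tL}\Pi_{cs}\partial_x^j=S_j(t)+X_j(t)$ on $H^{1+j}$, where for some $\theta>0$*
$$\|S_j(t)f\|_q\le C(1+t)^{-\frac j2-\frac12(\frac1{q_0}-\frac1q)}\|f\|_{q_0}\qquad(1\le q_0\le q\le\infty),$$
$$\|X_j(t)f\|_{L^2\cap L^\infty}\le Ce^{-\theta t}\|f\|_{H^{1+j}}.$$

*Proof.* **Step 1: $\Delta(0)$ is invertible.** Let $k_\pm$ be the dimension of the space of solutions of $v'=Nv$ that decay at $\pm\infty$. Both spaces contain $\bar U_2'$, so (D2) gives $k_++k_-\ge r+1$. Since $\Delta$ is injective somewhere, (H3) gives $n-1+k_++k_-\le n+r$. Thus equality holds. So $\Delta$ is square, and the two spaces meet only in the span of $\bar U_2'$.

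Suppose $\Delta(0)(\zeta_+,\zeta_-)\in\mathbb C^n\times0$. Let $Y=(W,v)=\Theta_\pm e^{xD_\pm}\zeta_\pm$ on $\pm x>0$, at $\lambda=0$. Then $v$ is continuous at $0$, and it decays at both ends by (12). Hence, for a constant $c_*$ and $x\neq0$,
$$W'=\mathbb J(0)Y=c_*\phi.\tag{20}$$
If $\Delta(0)(\zeta_+,\zeta_-)=0$, then $W$ is continuous too, so $c_*(U_+-U_-)=W(+\infty)-W(-\infty)$. Both limits are combinations of outgoing eigenvectors. By (D3), they and $c_*$ vanish, so $Y=0$.

**Step 2: the resolvent near $0$.** By Step 1, every small $\lambda$ with $\psi(\lambda)>0$ is in the resolvent set. For $y>0$, the Green kernel of $\partial_x-\mathbb A$ is
$$\begin{aligned}\mathbb G(x,y)={}&1_{x>0}\,\Theta_+(x)e^{(x-y)D_+}\big(1_{x>y}\pi_+-1_{x<y}(I-\pi_+)\big)\Theta_+(y)^{-1}\\&+\mathbb S(x)\,e^{-yD_+}(I-\pi_+)\Theta_+(y)^{-1}.\end{aligned}\tag{21}$$
Here $\mathbb S(x)\zeta=\Theta_\pm(x)e^{xD_\pm}\zeta_\pm$ on $\pm x>0$, with $(\zeta_+,\zeta_-)=\Delta^{-1}\Theta_+(0)\zeta$. Indeed, the first line has jump $I$ at $x=y$, and the second cancels its jump at $x=0$. The case $y<0$ is symmetric.

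Every factor in (21) is analytic in a full disc about $\lambda=0$. At $\lambda=0$, (12) and (20) show that:

1. the slow columns of $\mathbb J\Theta_\pm$ vanish;
2. the fast rows of $\Theta_\pm^{-1}$ vanish on $\mathbb C^n\times0$;
3. the slow columns of $\mathbb J\mathbb S$ are constant multiples of $\phi$.

By the Schwarz lemma, a bounded analytic factor that vanishes at $0$ is $\lambda$ times a bounded analytic factor.

Call a kernel a *wave* if it is analytic in the disc and bounded by $Ce^{-d\psi(\lambda)}$, where $d=c_2|x-y|$ or $d=c_2|x|+c_3|y|$ for some $c_2,c_3>0$. Split every exponential in $\mathbb J\mathbb G$ into blocks. In particular, write $\mathbb S=\mathbb S^{\rm slow}+\mathbb S^{\rm fast}$ according to the blocks of $e^{xD_\pm}$. Bound slow blocks by (11), and note that $e^{-\eta|x|}\le e^{-\psi(\lambda)|x|}$ for small $\lambda$. There are three kinds of terms.

- The slow blocks of the first line, and all terms containing $\mathbb S^{\rm slow}$, are $\lambda$ times waves, by fact 1.
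- By facts 1 and 3, each slow column of $\mathbb J\mathbb S^{\rm fast}$ is $c_*\phi(x)+\lambda O(e^{-\eta|x|})$. With its slow block in $y$, it gives a multiple of $\phi(x)$ plus $\lambda$ times a wave.
- The remaining terms contain only fast blocks. They are $O(e^{-\eta|x-y|})$, and by fact 2 they vanish on $\mathbb C^n\times0$ at $\lambda=0$.

Insert this in (10). The factor $\lambda^{-1}$ cancels in every term except the multiples of $\phi$, and $P$ removes those. Thus
$$P\mathcal R_\lambda\partial_x^jf=P\int\lambda^j\,\mathsf w_j(\cdot,y,\lambda)f(y)\,dy+\mathsf F_j(\lambda)f.\tag{22}$$
Here $\mathsf w_j$ is a finite sum of waves, and $\mathsf F_j$ is analytic in the disc as an operator on both $L^2$ and $L^\infty$.

**Step 3: low frequencies.** Take the disc to be $|\lambda|\le2\xi_0$, so small that it contains no unstable eigenvalue. Let $\Gamma$ be the polygonal path through
$$-\theta-i\xi_0,\qquad\theta-i\xi_0,\qquad\theta+i\xi_0,\qquad-\theta+i\xi_0 .$$
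Choose $\theta<\xi_0$ so small that $C_1\theta\le\frac12$ and $\psi\ge3\theta$ on the horizontal sides. Then $\psi>0$ on $\Gamma$. By (D1) and Lemma 5, we may also assume that $\mathcal R_\lambda\Pi_{cs}$ is analytic and bounded on $\{\operatorname{Re}\lambda\ge-\theta,\ |\operatorname{Im}\lambda|\ge\xi_0\}$. Define
$$\mathcal S(t)=\frac1{2\pi i}\int_\Gamma e^{\lambda t}\mathcal R_\lambda\,d\lambda .$$

The terms $\mathsf F_j$ and $\mathcal R_\lambda\Pi_u$ are analytic in the disc. Moving $\Gamma$ to the segment on $\operatorname{Re}\lambda=-\theta$ shows that they contribute $O(e^{-\theta t})$.

For a wave $\mathsf w$, and $s=\sqrt{1+t}$, we claim
$$\Big|\int_\Gamma e^{\lambda t}\lambda^j\mathsf w\,d\lambda\Big|\le Cs^{-1-j}e^{-c|t-d|/s}.\tag{23}$$
If $d\le t/2$, use the same segment. There $\psi\ge-3\theta/2$, so the integrand is $O(e^{-\theta t/4})$, which suffices.

If $d>t/2$, move the vertical side to $\operatorname{Re}\lambda=\theta\operatorname{sgn}(d-t)/s$. On the horizontal sides the integrand is $O(e^{\theta t-3\theta d})=O(e^{-\theta d})$, which again suffices. On the vertical side, $d/s^2\le1+|t-d|/s$ gives
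$$|e^{\lambda t}\mathsf w|\le C\exp\Big(-\frac{\theta|t-d|}{2s}-\frac{c_1t\xi^2}2\Big),\qquad\xi=\operatorname{Im}\lambda .$$
Multiplying by $(\theta/s+|\xi|)^j$ and integrating over $|\xi|\le\xi_0$ proves (23).

The right side of (23) has $L^m$ norm $O(s^{-1-j+1/m})$ in either of $x,y$, uniformly in the other. Let $S_j(t)$ be the contribution of the waves in (22) to $P\mathcal S(t)\partial_x^j$. Young's inequality for integral kernels gives the stated bound on $S_j$.

**Step 4: the remainder.** It remains to show that $h(t)=(e^{tL}-\mathcal S(t))f$ satisfies $\|h(t)\|\le Ce^{-\theta t}\|f\|$ for $f\in\Sigma_{cs}$. By density, take $f$ in the domain of $L$. Then $\mathcal R_\lambda f=(f+\mathcal R_\lambda Lf)/\lambda=O(1/|\lambda|)$, so we may shift the contour in the Laplace inversion formula:
$$h(t)=\frac{e^{-\theta t}}{2\pi}\,\mathrm{p.v.}\!\int_{|\xi|>\xi_0}e^{i\xi t}\mathcal R_{-\theta+i\xi}f\,d\xi\qquad(t>0).$$
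The resolvent identity on $\Sigma_{cs}$ gives $\|\mathcal R_{-\theta+i\xi}f\|\le C\|\mathcal R_{1+i\xi}f\|$ for $|\xi|>\xi_0$. Using Plancherel's theorem twice, and then (13),
$$\int_0^\infty e^{2\theta t}\|h\|^2dt\le C\int\|\mathcal R_{1+i\xi}f\|^2d\xi\le C\int_0^\infty e^{-2t}\|e^{tL}f\|^2dt\le C\|f\|^2.$$
Moreover,
$$h_t-Lh=-\frac1{2\pi i}\Big(\int_\Gamma e^{\lambda t}d\lambda\Big)f=O(e^{-\theta t})f.$$
So $\|h(t)\|\le C\|h(t')\|+Ce^{-\theta t}\|f\|$ for $t\ge1$ and $t'\in[t-1,t]$. Averaging over $t'$ gives the bound for $t\ge1$. For $t\le1$ it is immediate. ∎

## 6. Proof of Theorem 2

### 6.1 Decay

Use the phase of §4.1: let $\alpha(t)=\alpha(U(t))$ and $V=\tau_{-\alpha}U-\bar U$. Then $\ell(V)=0$, $|\alpha(0)|+\|V(0)\|_{L^1\cap H^3}\le CE_0$, and
$$V_t=LV+Q_x+\dot\alpha\phi,\qquad Q=\mathcal N(V)+\dot\alpha V.\tag{24}$$
Put
$$\zeta(t)=\sup_{s\le t}\Big((1+s)^{1/4}\|V(s)\|_{H^3}+(1+s)^{1/2}\|V(s)\|_\infty\Big).$$
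While $\zeta$ is small, the solution continues in $H^3$ by Lemma 6, and $\bar U+V\in\mathcal M$ by Theorem 1. So (2) gives $\|\Pi_uV\|\le C\zeta^2(1+t)^{-1/2}$.

Applying $\ell$ to (24) gives $\dot\alpha(1+\ell(V_x))=-\ell(LV+\mathcal N(V)_x)$. Move the derivatives onto $\varphi$, and then use (8), to get
$$|\dot\alpha|\le C\min(\|V\|_2,\|V\|_\infty),\qquad\|Q\|_{H^2}\le C\zeta^2(1+t)^{-3/4}.\tag{25}$$

Now $V=PV=\Pi_uV+P\Pi_{cs}V$, and $P$ removes the term $\dot\alpha\phi$ from Duhamel's formula. Hence
$$V(t)=\Pi_uV(t)+(S_0+X_0)(t)V(0)+\int_0^t(S_1+X_1)(t-s)Q(s)\,ds.\tag{26}$$
For $q=2$ and $q=\infty$, Proposition 7 gives
$$\begin{aligned}\|V(t)\|_q&\le C(E_0+\zeta^2)(1+t)^{-\frac12+\frac1{2q}}+C\zeta^2\int_0^t(1+t-s)^{-\frac34+\frac1{2q}}(1+s)^{-\frac34}ds\\&\le C(E_0+\zeta^2)(1+t)^{-\frac12+\frac1{2q}}.\end{aligned}$$

Next apply Lemma 4 to $V_{xx}$, with $\gamma=\dot\alpha$ and $f=[\partial_x^2,L]V+\mathcal N(V)_{xxx}+\dot\alpha\phi''$. The first two terms of $f$ have zero first block. So (9) and (25) give
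$$\|f\|_{H^{1,0}}\le C\|V\|_{H^{2,3}}+C\zeta\|V\|_{H^{3,4}}.$$
By interpolation, (6) becomes $\frac d{dt}\mathcal E(V_{xx})+c\,\mathcal E(V_{xx})\le C\|V\|_2^2$. Therefore $\|V(t)\|_{H^3}\le C(E_0+\zeta^2)(1+t)^{-1/4}$.

We have shown $\zeta\le C(E_0+\zeta^2)$. By continuity, the solution is global and $\zeta\le CE_0$. This proves the bounds in (3) for $H^3$, for $\dot\alpha$, and for $q\ge2$.

### 6.2 The $L^1$ bound and the bound on $\alpha$

We need a constant-coefficient estimate of a well-known type (compare [LZ]).

**Lemma 8.** *For $L_\pm=B_\pm\partial_x^2-A_\pm\partial_x$ and $j=0,1$,*
$$\|e^{tL_\pm}\partial_x^jf\|_1\le C(1+t)^{-j/2}\|f\|_{W^{j,1}}.$$

*Proof.* By the Carlson–Beurling inequality, a Fourier multiplier $m$ has norm at most $C\|m\|_2^{1/2}\|m'\|_2^{1/2}$ on $L^1$. Factors $e^{-ia\xi t}$ with $a$ real do not change the operator norm. Split $e^{t\Omega(\xi)}$ by smooth cutoffs.

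For small $\xi$, the eigenvalues of $\Omega$ are $-ia_k\xi-\beta_k\xi^2+O(\xi^3)$, with analytic projections. Remove $e^{-ia_k\xi t}$ from each term and multiply by $\xi^j$. The result has $\|m\|_2\le C(1+t)^{-j/2-1/4}$ and $\|m'\|_2\le C(1+t)^{-j/2+1/4}$, as required.

The other frequencies have multiplier norm $O(e^{-ct})$. On compact sets away from $0$, this follows from (5) and the formula $\partial_\xi e^{t\Omega}=\int_0^te^{(t-s)\Omega}\Omega'e^{s\Omega}ds$.

For large $\xi$, block-diagonalize $\xi^{-2}\Omega=-B_\pm-i\xi^{-1}A_\pm$ analytically in $1/\xi$. Its first block is $-i\xi^{-1}A_{11}+O(\xi^{-2})$. Split this again along the eigenspaces of $A_{11}$, which is diagonalizable by (A2). Then $\Omega$ has blocks
$$-ia\xi+M(1/\xi)\quad(a\in\sigma(A_{11})),\qquad-(1+\xi^2)\tilde b(\xi),$$
where $M,\tilde b$ are analytic in $1/\xi$ and $\tilde b(\infty)=b(U_\pm)$. The conjugating matrices are constants plus $H^1$ functions, hence multipliers.

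By (5) and the derivative formula, $e^{tM(1/\xi)}$ is a constant plus an $H^1$ function, both of size $O(e^{-ct})$. For the last block, extend $\tilde b$ smoothly to $\mathbb R$, keeping it close to $b(U_\pm)$. Then $m=e^{-t(1+\xi^2)\tilde b}$ satisfies $|m|\le Ce^{-ct(1+\xi^2)}$ and $|m'|\le Ct(1+|\xi|)e^{-ct(1+\xi^2)}$. So $\|m\|_2\|m'\|_2\le Ce^{-ct}$. ∎

Fix $T$ and put $\Lambda=(1+T)^{3/2}$. We estimate $V(T)$ separately on $|x|\ge3\Lambda$ and $|x|\le3\Lambda$.

**Far from the shock.** Let $Z=U-\bar U=\tau_\alpha V+(\tau_\alpha\bar U-\bar U)$. For $t\le T$, we have $|\alpha(t)|\le CE_0(1+t)^{1/2}\le\Lambda/2$. So on $|x|\ge\Lambda$, the second summand is $O(E_0e^{-c\Lambda})$ in $L^1\cap H^2$. Consequently
$$\|Z(t)\|_{H^2(|x|\ge\Lambda)}\le CE_0(1+t)^{-1/4}.$$

Write $Z_t=L_+Z+\tilde Q_x$, where $\tilde Q=\mathcal N(Z)+(B-B_+)Z_x-(A-A_+)Z$. Let $\chi$ be a fixed smooth function of $x/\Lambda$, equal to $0$ for $x\le\Lambda$ and to $1$ for $x\ge2\Lambda$. Then
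$$(\partial_t-L_+)(\chi Z)=(\chi\tilde Q)_x+f,\qquad f=[\chi,L_+]Z-\chi'\tilde Q .$$
By (8) on the half-line, exponential convergence of $A$ and $B$, and $\|\chi'\|_{H^1}\le C\Lambda^{-1/2}$,
$$\|\chi\tilde Q\|_{W^{1,1}}\le CE_0(1+t)^{-1/2},\qquad\|f\|_1\le CE_0\Lambda^{-1/2}(1+t)^{-1/4}.$$
Lemma 8 gives
$$\|\chi Z(T)\|_1\le CE_0\Big(1+\int_0^T\frac{dt}{\sqrt{(1+T-t)(1+t)}}+\Lambda^{-1/2}(1+T)^{3/4}\Big)\le CE_0 .$$
The same argument applies on the left. Hence $\|V(T)\|_{L^1(|x|\ge3\Lambda)}\le CE_0$. With the $L^2$ bound, this also shows that $m(T)=\sup_{t\le T}\|V(t)\|_1$ is finite.

**The remaining region.** The function $\Pi_uV$ is bounded and solves $z_t=Lz+\Pi_uQ_x$. Therefore
$$\Pi_uV(T)=-\int_T^\infty e^{(T-t)L}\Pi_uQ_x\,dt=O\big(E_0(1+T)^{-3/4}\big).$$
The $X_j$ terms of (26) have the same bound in $L^2$. By Cauchy–Schwarz and the choice of $\Lambda$, all these terms are $O(E_0)$ in $L^1(|x|\le3\Lambda)$.

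For the $S_j$ terms, use Proposition 7 with $q_0=q=1$ and $\|Q(t)\|_1\le CE_0(E_0+m(T))(1+t)^{-1/2}$. Altogether,
$$m(T)\le CE_0+CE_0\,m(T).$$
Thus $\|V(t)\|_1\le CE_0$ for all $t$, and interpolation gives (3) for $1\le q\le2$.

**The phase.** The function $Z(t)$ is integrable, and $Z_t$ is the derivative of a flux in $C_tL^2$. Testing against cutoffs of growing width shows that $\int Z$ is constant. Hence
$$\alpha(t)\,(U_+-U_-)=\int V(t)-\int(U_0-\bar U),$$
and $|\alpha(t)|\le CE_0$. This completes the proof of Theorem 2. ∎
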